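\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem,tikz-cd,geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{maintheorem}[prop]{Main Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{exa}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\newtheorem{construction}[prop]{Construction}
\newtheorem{recoll}[prop]{Recollection}
\newtheorem{notation}[prop]{Notation}
\newtheorem{caveat}[prop]{Caveat}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\APerf}{APerf}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
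\DeclareMathOperator{\adic}{adic}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}_{\pi}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\dL}{\mathbb{L}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\dV}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OGa}{\Omega_0\mathbb{G}_a}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\dSt}{\mathbf{dSt}_R}
\newcommand{\Ggr}{\Gamma^{\mathrm{gr}}}
\newcommand{\Gfil}{\Gamma^{\mathrm{fil}}}
\newcommand{\tc}{\widetilde{C}^*}
\newcommand{\Lie}[1]{\mathrm{LieAlgd}^{\pi}_{#1/R}}
\newcommand{\dapLie}[1]{\mathrm{LieAlgd}^{\pi,\mathrm{dap}}_{#1/R}}
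\newcommand{\folalg}[1]{\mathrm{DAlg}^{\mathcal{F}ol}_{#1/R,\mathrm{ap}}}
\newcommand{\Fol}{\mathcal{F}ol^{\pi}_{\mathrm{ap}}}

\title{Lie algebroids and infinitesimal foliations\\ through square-zero extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu proved that partition Lie algebroids and infinitesimal derived foliations are equivalent under finiteness conditions, in any characteristic. We give a short proof which uses no operads and needs no boundedness of the base ring. The method is to identify both sides with the same $\infty$-category of functors on trivial square-zero extensions.
\end{abstract}

\section{Introduction}

A foliation on a smooth complex variety can be presented by the vector fields tangent to its leaves, which form a Lie algebroid. It can also be presented by the differential forms along its leaves, which form a quotient of the de Rham algebra. The Chevalley--Eilenberg construction turns the first presentation into the second. Both have derived versions, which allow singularities and make sense over any base, and Fu \cite{Fu} showed that these are again equivalent. We give a short proof of Fu's theorem.

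\subsection{Derived foliations and their tangent algebroids}

Let $X$ be a derived scheme over a simplicial commutative ring $R$. On the tangent side there are the \emph{partition Lie algebroids} $\fg\to\dT_{X/R}[1]$ of \cite{BM,BW,Fu,BMN}. Such an algebroid is \emph{dually almost perfect} if $\fg$ is the pro-coherent dual of an almost perfect module, which we then denote by $\fg^\vee$. These algebroids form an $\infty$-category $\dapLie{X}$.

On the cotangent side, suppose first that $X=\Spec B$. A \emph{foliation-like algebra} is a complete filtered derived $R$-algebra $A$ with an identification $\gr^0A\simeq B$, such that the $B$-algebra $\gr A$ is freely generated by $\gr^1A$. Those with $\gr^1A$ almost perfect form an $\infty$-category $\folalg{B}$.

\begin{maintheorem}[Affine case, \ref{thm:ce}]\label{main:affine}
If $R\to B$ is a map of coherent simplicial commutative rings and $\dL_{B/R}$ is almost perfect, there is an equivalence
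\[\tc:\dapLie{B}\xrightarrow{\ \simeq\ }(\folalg{B})^{op},
\qquad \gr^n\tc(\fg)\simeq\LSym^n_B(\fg^\vee).\]
\end{maintheorem}

For general $X$ there are the \emph{infinitesimal derived foliations} of To\"en and Vezzosi \cite{TV}. These are linear stacks $\dV(E)$ over $X$ whose scaling action is extended to an action of $\Gm\ltimes\OGa$. Write $\Fol(X/R)$ for those whose cotangent complex $E[1]$ is almost perfect.

\begin{maintheorem}[Global case, \ref{thm:main}]\label{main:global}
If $R$ is coherent and $X$ is a locally coherent qcqs derived $R$-scheme with $\dL_{X/R}$ almost perfect, there is an equivalence
\[\dapLie{X}\xrightarrow{\ \simeq\ }\Fol(X/R).\]
\end{maintheorem}

These are Main Theorems 1.2 and 1.4 of \cite{Fu}. The second is stated there for eventually coconnective $R$, a hypothesis that we do not need.

\subsection{Strategy of proof}

Let $\cK$ be the $\infty$-category of trivial square-zero extensions $\cO\oplus M$ of the structure sheaf, with $M$ connective and almost perfect. Its morphisms are all maps of $R$-algebras over $\cO$, and not only those induced by linear maps. Let $\cP$ consist of the functors $P$ from $\cK$ to spaces such that
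\[P(\cO\oplus M)\simeq\Map(C,M),\quad\text{naturally in $M$,}\]
for some almost perfect module $C$. We show that both sides of the theorem are equivalent to $\cP$.

\begin{exa}
The nonlinear maps in $\cK$ are what records the bracket. Let $\mathfrak h$ be a finite-dimensional Lie algebra over a field $k$ of characteristic $0$, and let $P$ be given by the classifying stack of its formal group. Then $P(k\oplus k[n])\simeq K(\mathfrak h,n+1)$. The extension $k[x,y]/(x^2,y^2)\to k[x,y]/(x,y)^2$ is classified by a map $k\oplus k^2\to k\oplus k[1]$ in $\cK$. The induced map $K(\mathfrak h^2,1)\to K(\mathfrak h,2)$ classifies a central extension whose commutator gives the bracket of $\mathfrak h$.
\end{exa}

In \S\ref{sec:recognition} we list three conditions which force an $\infty$-category to be $\cP^{op}$. Partition Lie algebroids satisfy them almost by definition. In \S\ref{sec:duality} we check them for foliation-like algebras. There are two substantial points.
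\begin{enumerate}[label=(\arabic*)]
\item Symmetric powers must commute with certain cosifted limits. The limits in question are preserved by all exact functors, and therefore by all polynomial functors (Lemma \ref{lem:absolute}).
\item A map from a foliation-like algebra to $\cO\oplus M$, equipped with its derived adic filtration, must be the same as a derivation into $M$. Placing $M$ in weight $1$ writes the target as a tower of square-zero extensions. Beyond the first stage, all obstruction spaces are contractible (Proposition \ref{prop:key}).
\end{enumerate}
In \S\ref{sec:stacks} we pass from algebras to stacks, and the same Lemma \ref{lem:absolute} computes the functions on $\dV(E)$. The argument runs on $X$ from the start, so the equivalence does not have to be glued from affine charts.

\subsection{Related works}

\textit{The original proof.} The only earlier proof that we know is Fu's. It constructs a filtered Koszul duality for divided power $\infty$-operads, based on \cite{BCN}. It then introduces filtered partition Lie algebroids, resolves an algebroid by ones with zero anchor, and finally makes the comparison compatible with base change. None of these steps is needed here. We keep Fu's idea of passing through foliation-like algebras, and \S\ref{sec:stacks} follows the outline of \cite[\S5]{Fu}.

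Besides the definitions needed to state the theorems, our inputs are the foundations of derived algebras and stacks, and Goodwillie's description of polynomial functors. We assume no Koszul duality theorem. In particular, we use neither the comonadicity theorem nor the integration theorem of \cite{BMN}.

\textit{Methods.} Theorem \ref{thm:recognition} describes algebras as presheaves on free algebras, in the manner of the nerve theorems of \cite{BMW,BG}. The viewpoint is that of formal moduli problems \cite{DAGX}. The introduction of \cite{MA} observes informally that such a problem is determined by square-zero extensions and the maps between them. The use of polynomial functors and of auxiliary gradings to control convergence comes from \cite{BM}. The derived adic filtration is studied in \cite{BM,Fu,BMN,Ant}, and the proof of Lemma \ref{lem:adic}(1) is the standard one. Proposition \ref{prop:adjunction} is a form of the dictionary between filtrations and group actions in \cite{Mou,Rak,Fu}. Versions of Lemma \ref{lem:linear} appear in \cite{Mon,TV,Fu}.

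\medskip
\textbf{Conventions.} All categories are $\infty$-categories and all constructions are derived. We write $\Map$ for mapping spaces and $\map$ for mapping spectra. A category is \emph{cosifted} if its opposite is sifted. Cosifted categories are weakly contractible, and a category with finite products is cosifted.

\section{Preliminaries}

We fix notation, recall the definition of partition Lie algebroids, and prove a lemma on limits.

\subsection{Filtered derived algebras}

Filtrations are decreasing. Until \S\ref{sec:stacks}, filtrations and gradings are indexed by $\mathbb N$. A filtered object $V$ is \emph{complete} if $\lim_nF^nV\simeq0$. The functor $\gr$ preserves limits and colimits, and it is conservative on complete objects. For a module $E$, let $[E]_n$ be $E$ placed in weight $n$. Let $(E)_n$ be the filtered module with $F^k=E$ for $k\le n$ and $F^k=0$ for $k>n$. Then
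\begin{equation}\label{eq:filmaps}
\map((E)_n,V)\simeq\map(E,F^nV),\qquad
\map(V,(E)_1)\simeq\map(F^0V/F^2V,E).
\end{equation}
An unfiltered algebra $B$ is regarded as $(B)_0$ or $[B]_0$ when necessary.

\begin{recoll}\label{rec:dalg}
We use derived commutative algebras in ordinary, graded, filtered and graded filtered $R$-modules. The following basic properties are part of the theory developed in \cite[\S\S4.1--4.4]{Rak}.
\begin{enumerate}[label=(\arabic*)]
\item Derived algebras are the algebras over a sifted-colimit-preserving monad $\LSym_R$. Their limits and sifted colimits are computed on modules, and their pushouts are relative tensor products. The monad commutes with $F^0$ and $\gr$, with forgetting or rescaling a grading, and with passing from a grading to its split filtration.
\item For a connective algebra $B$ and a $B$-module $E$, we have $\LSym_B[E]_1\simeq\bigoplus_n[\LSym^n_BE]_n$ and $\LSym_B(E)_1\simeq\bigoplus_n(\LSym^n_BE)_n$, also when $E$ carries a further grading. The functor $\LSym^n_B$ is $n$-excisive, commutes with base change, and preserves sifted colimits and finite free modules.
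\item Completion lifts to a localization of filtered algebras. The truncation $G\mapsto G_{\le w}$, which discards the weights above $w$, lifts to a localization of graded algebras.
\item A graded algebra concentrated in weights $0$ and $1$ is the same as a pair $(B,N)$ of an algebra and a module. Forgetting the grading gives the trivial square-zero extension $B\oplus N$. By rescaling, the same holds for weights $0$ and $w$. The functor $(B,N)\mapsto(B\oplus N\to B)$ has the left adjoint
\[(S\to B)\longmapsto(B,\cot S),\qquad \cot S:=B\otimes_S\dL_{S/R}.\]
\end{enumerate}
\end{recoll}

On free algebras, $\cot(\LSym_RV)\simeq B\otimes_RV$. Resolving by free algebras therefore shows that $\cot$ commutes with $\gr$.

\begin{notation}
Fix a coherent $R$ and a locally coherent qcqs derived $R$-scheme $X$ such that $\dL:=\dL_{X/R}$ is almost perfect. Let $\cU$ be the poset of affine opens of $X$. For Main Theorem \ref{main:affine}, take instead $\cU=\{\Spec B\}$.

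Algebras and modules on $X$ are presheaves on $\cU$, and $\cO$ is the structure presheaf. The constructions above are applied objectwise, and the adjunctions pass to presheaves. Let $\APerf(X)$ be the essentially small stable category of $\cO$-modules $E$ such that each $E(U)$ is almost perfect and $\cO(V)\otimes_{\cO(U)}E(U)\simeq E(V)$ for $V\subset U$. Let $\cM\subset\APerf(X)$ consist of the connective objects. Since $X$ is quasi-compact, every $E\in\APerf(X)$ satisfies $E[k]\in\cM$ for $k\gg0$.

Let $\cK$ be the full subcategory of $R$-algebras over $\cO$ spanned by the $\cO\oplus M$ with $M\in\cM$.
\end{notation}

\begin{lemma}\label{lem:finite}
If $M\in\cM$, then $\LSym^n_{\cO}M$ and $\cot(\cO\oplus M)$ lie in $\cM$.
\end{lemma}
\begin{proof}
Over $B=\cO(U)$, connective almost perfect modules are geometric realizations of finite free modules, and they are closed under geometric realizations \cite[Proposition 7.2.4.11]{HA}. This settles $\LSym^n$. For $S=B\oplus M$ we have $\cot S\simeq\dL_{B/R}\oplus(B\otimes_S\dL_{S/B})$. The second summand commutes with base change in $B$ and with geometric realizations in $M$. We may thus assume that $B=\mathbb Z$ and $M=\mathbb Z^r$. The cotangent complex of a finitely generated $\mathbb Z$-algebra is almost perfect \cite[II.2.3.7]{Ill}.
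\end{proof}

We obtain an adjunction
\begin{equation}\label{eq:adj}
\cot:\cK\rightleftarrows\cM:\cO\oplus(-),
\qquad\text{with counit }\epsilon_M:\cot(\cO\oplus M)\to M.
\end{equation}

\subsection{Partition Lie algebroids}

\begin{recoll}\label{rec:lie}
Suppose first that $X=\Spec B$. The category $\QC^\vee_B=\mathrm{Ind}(\mathrm{Coh}_B^{op})$ of pro-coherent modules is presentable and stable. Duality is an exact and fully faithful functor $(-)^\vee:\APerf_B^{op}\to\QC^\vee_B$ \cite[\S2]{BCN}, and the objects of its image are called \emph{dually almost perfect}.

The adjunction \eqref{eq:adj} defines a monad $M^\vee\mapsto\cot(B\oplus M)^\vee$ on the image of $\cM^{op}$. Partition Lie algebroids are, by definition, the algebras over the sifted-colimit-preserving extension $T$ of this monad to $\QC^\vee_B$ \cite[Definition 4.4]{Fu}. The initial algebra has underlying module $\dT=\dL^\vee$. A $T$-algebra with underlying module $V$ thus gives an anchored module $\fg=\cofib(\dT\to V)\to\dT[1]$. We denote the algebroid by $\fg$ and write $\fib(\fg)=V$ for the fibre of the anchor.

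In \cite[\S4]{BMN} the same construction is carried out directly on anchored modules. There one starts from the adjunction between $S\mapsto(\dL[-1]\to\dL_{B/S}[-1])$ and square-zero extensions, and $B\oplus M$ corresponds to $M^\vee$ with zero anchor. The adjunction and the extension of its monad are formed naturally in $B$. This gives restriction functors along open immersions, lifting those of pro-coherent modules. For general $X$ one has
\[\Lie{X}=\lim_{U\in\cU^{op}}\Lie{U},\qquad
\QC^\vee(X)=\lim_{U\in\cU^{op}}\QC^\vee_{\cO(U)};\]
see also \cite[Remark 4.12]{Fu}. As $\dL$ is almost perfect, $\fg$ is dually almost perfect if and only if $\fib(\fg)$ is.
\end{recoll}

We use the definition only through the next lemma.

\begin{lemma}\label{lem:lie}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The category $\Lie{X}$ has sifted colimits. The functor $\fib:\Lie{X}\to\QC^\vee(X)$ preserves them and is conservative.
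\item There is a functor $\fD:\cK^{op}\to\Lie{X}$ with $\fib\fD(S)\simeq(\cot S)^\vee$, such that $\epsilon_M^\vee$ induces equivalences
\[\Map(\fD(\cO\oplus M),\fg)\simeq\Map(M^\vee,\fib(\fg)).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be affine. Assertion (1) holds for the algebras over any sifted-colimit-preserving monad. In (2), take for $\fD$ the comparison functor from an adjunction to the algebras over its monad. It sends $\cO\oplus M$ to the free algebra on $M^\vee$. Both arguments also apply to the anchored presentation, since a map of anchored modules from $(M^\vee,0)$ to $\fg$ is a map $M^\vee\to\fib(\fg)$.

For general $X$, the comparison maps $\fD(S(V))\to\fD(S(U))|_V$ are equivalences because $\cot S$ is quasi-coherent. The restriction functors preserve sifted colimits, so both assertions pass to the limit over $\cU$.
\end{proof}

\begin{caveat}
The formula $T(M^\vee)\simeq\cot(\cO\oplus M)^\vee$ is imposed only for connective $M$, as in \cite{BMN}, and \cite[\S4.1]{Fu} has to be read with this restriction. For $R=B=\mathbb Q$ and $M=\mathbb Q^2[-1]$, the left side is a shift of the free Lie algebra on two generators, while the right side is its completion. In particular, $T$ need not preserve dually almost perfect modules.
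\end{caveat}

\subsection{Absolute limits and polynomial functors}

\begin{df}
Let $\cC$ be a small stable category and $J$ a small cosifted category. A cone $(E\to E_j)_{j\in J}$ in $\cC$ is an \emph{absolute limit} if
\[\colim_{j\in J^{op}}\map(E_j,N)\longrightarrow\map(E,N)\]
is an equivalence of spectra for every $N\in\cC$.
\end{df}

Constant cones are absolute limits, and so is the fibre of a map between absolute limits.

\begin{lemma}\label{lem:absolute}
Let $(E\to E_j)_{j\in J}$ be a cone as above.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $\cC_0\subset\cC$ be a full subcategory such that each $N\in\cC$ has $N[k]\in\cC_0$ for $k\gg0$. If $\colim_j\Map(E_j,N)\to\Map(E,N)$ is an equivalence of spaces for all $N\in\cC_0$, then the cone is an absolute limit.
\item If the cone is an absolute limit, then every $n$-excisive functor $\Phi$ from $\cC$ to a stable category sends it to a limit cone. In particular, it is a limit cone in $\cC$.
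\end{enumerate}
\end{lemma}
\begin{proof}
(1) There is a natural equivalence $\map(E,N)\simeq\colim_k\Sigma^{-k}\Sigma^\infty\Map(E,N[k])$. Since $J$ is weakly contractible, the colimit in the hypothesis is also a colimit of pointed spaces. It is therefore preserved by $\Sigma^\infty$, and we conclude by exchanging the colimits over $j$ and $k$.

(2) After composing with the functors $\map(v,-)$, we may assume that $\Phi$ takes values in spectra. If $\Phi$ is exact, the stable Yoneda lemma gives $\Phi(E)\simeq\map(\map(E,-),\Phi)$, and the claim follows from the definition. If $H:\cC^k\to\Sp$ is exact in each variable, we deduce that
\[H(E,\dots,E)\simeq\lim_{J^k}H(E_{j_1},\dots,E_{j_k})\simeq\lim_JH(E_j,\dots,E_j),\]
where the second step uses that $J$ is cosifted.

The functors for which the claim holds are closed under limits and extensions, and they include the constant functors. By stability, $\Phi^{op}:\cC^{op}\to\Sp^{op}$ is again $n$-excisive. Its Taylor tower exhibits $\Phi$ as a finite iterated extension of a constant functor and of functors $E\mapsto H_k(E,\dots,E)^{h\Sigma_k}$, with $H_k$ symmetric and exact in each variable; see \cite{Goo} and \cite[Theorem 6.1.1.10, Proposition 6.1.4.14]{HA}. So the claim holds for $\Phi$.
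\end{proof}

\section{Functors on square-zero extensions}\label{sec:recognition}

In this section we characterize the category $\cP$ and identify it with $\dapLie{X}$. Recall that $\cP\subset\Fun(\cK,\mathcal S)$ is the full subcategory of those $P$ for which the functor $M\mapsto P(\cO\oplus M)$ on $\cM$ is equivalent to $\Map(C,-)$ for some $C\in\APerf(X)$.

\subsection{A recognition principle}

\begin{df}\label{df:structure}
A \emph{cotangent structure} on a category $\cA$ consists of functors
\[\cK\xrightarrow{\ i\ }\cA\xrightarrow{\ \ell\ }\APerf(X)\]
and an equivalence $\ell\circ i\simeq\cot$, subject to three conditions.
\begin{enumerate}[label=(\alph*)]
\item The functor $\ell$ is conservative.
\item For $A\in\cA$ and $M\in\cM$, the assignment $f\mapsto\epsilon_M\circ\ell(f)$ is an equivalence
\[\Map_{\cA}(A,i(\cO\oplus M))\xrightarrow{\ \simeq\ }\Map(\ell A,M).\]
\item If $(S_j)$ is a small cosifted diagram in $\cK$ and $(\cot S_j)$ has an absolute limit in $\APerf(X)$, then $(iS_j)$ has a limit in $\cA$, and $\ell$ preserves it.
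\end{enumerate}
\end{df}

\begin{theorem}\label{thm:recognition}
If $\cA$ has a cotangent structure, then
\[h:\cA^{op}\to\cP,\qquad A\mapsto\Map_{\cA}(A,i(-))\]
is an equivalence. Its inverse sends $P$ to $\lim i(S)$, taken over the category of pairs $(S\in\cK,\ x\in P(S))$, and $\ell$ preserves this limit.
\end{theorem}
\begin{proof}
By (b), $h$ takes values in $\cP$. If $h(f)$ is an equivalence, then $\ell(f)$ induces an equivalence on $\Map(-,M)$ for all $M\in\cM$. It is then an equivalence, by Lemma \ref{lem:absolute} with $J$ a point. Hence $h$ is conservative by (a). It remains to construct a left adjoint of $h$ whose unit is an equivalence.

Let $P\in\cP$, with $P(\cO\oplus-)\simeq\Map(C,-)$, and let $J$ be the category of pairs $j=(S_j,\ x_j\in P(S_j))$. Finite products in $\cK$ are given by direct sums in $\cM$, and $P$ preserves them. So $J$ has finite products and is cosifted. Like any functor to spaces, $P$ is the colimit of the functors $\Map_{\cK}(S_j,-)$. Evaluating on $\cO\oplus M$ gives
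\begin{equation}\label{eq:coyoneda}
\colim_{j\in J^{op}}\Map(\cot S_j,M)\simeq P(\cO\oplus M)\simeq\Map(C,M),
\end{equation}
naturally in $M\in\cM$. Since $\cot S_j\in\cM$, the Yoneda lemma shows that \eqref{eq:coyoneda} is induced by a cone $(C\to\cot S_j)$. This cone is an absolute limit by Lemma \ref{lem:absolute}(1).

By (c), the limit $A=\lim_j iS_j$ exists, and the cone $(\ell A\to\cot S_j)$ is equivalent to $(C\to\cot S_j)$. For any $A'\in\cA$ we have
\[\Map_{\cA}(A',A)\simeq\lim_j h(A')(S_j)\simeq\Map_{\cP}(P,h(A')),\]
so $P\mapsto A$ is left adjoint to $h$. Under (b), the unit $P\to h(A)$ evaluated on $\cO\oplus M$ is the map
\[\colim_j\Map(\cot S_j,M)\to\Map(\ell A,M)\]
induced by the cone $(\ell A\to\cot S_j)$. This is the equivalence \eqref{eq:coyoneda}.
\end{proof}

\subsection{Application: partition Lie algebroids}

\begin{prop}\label{prop:lie}
The functors $i=\fD$ and $\ell(\fg)=\fib(\fg)^\vee$ define a cotangent structure on $(\dapLie{X})^{op}$.
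\end{prop}
\begin{proof}
Conditions (a) and (b) are contained in Lemma \ref{lem:lie}. For (c), let $C$ be an absolute limit of $(\cot S_j)$, and form $\fg=\colim_j\fD(S_j)$ in $\Lie{X}$. Then
\[\fib(\fg)\simeq\colim_j(\cot S_j)^\vee\simeq C^\vee,\]
by Lemma \ref{lem:lie}(1) and by Lemma \ref{lem:absolute}(2) for the exact functor $(-)^\vee:\APerf(X)\to\QC^\vee(X)^{op}$. Thus $\fg$ is dually almost perfect and $\ell(\fg)\simeq C$, compatibly with the cones.
\end{proof}

\section{Foliation-like algebras and Koszul duality}\label{sec:duality}

We now construct a cotangent structure on foliation-like algebras, which yields Main Theorem \ref{main:affine}.

\subsection{Foliation-like algebras}

\begin{df}
Let $\cD$ be the category of filtered $R$-algebras $A$ on $X$ with a map $A\to\cO$ that is an equivalence on $\gr^0$. Equivalently, $A$ is equipped with an identification $\gr^0A\simeq\cO$. We call $A$ \emph{quasi-free} if $\LSym_{\cO}[\gr^1A]_1\to\gr A$ is an equivalence. The full subcategory $\folalg{X}\subset\cD$ of \emph{almost perfect foliation-like algebras} consists of the complete quasi-free $A$ with $\gr^1A\in\APerf(X)$.
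\end{df}

\begin{remark}
In \cite[\S4.2]{Fu} these algebras are formed in $\QC^\vee_R$ instead of $\mathrm{Mod}_R$. The resulting category is the same for every coherent $R$. Indeed, the functor $\iota:\mathrm{Mod}_R\to\QC^\vee_R$ of \cite[\S\S2--3]{BCN} preserves colimits, commutes with $\LSym$, and is fully faithful on modules that are bounded below. On either side, consider the complete filtered objects whose graded pieces are bounded below $R$-modules and whose $\gr^0$ is connective. A complete object amounts to the tower of its quotients $F^0/F^n$, so $\iota$ followed by completion identifies these two subcategories. They are stable under the completed monad $\LSym$, so their algebras agree. They contain all almost perfect foliation-like algebras.
\end{remark}

For $A\in\cD$, the module $\cot A$ is a filtered $\cO$-module, and we set
\[\ell A:=F^0\cot A\,/\,F^2\cot A.\]
By \eqref{eq:filmaps}, for every $\cO$-module $M$ we have
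\begin{equation}\label{eq:ell}
\Map_{\cD}(A,\cO\oplus(M)_1)\simeq\Map(\ell A,M).
\end{equation}

\begin{lemma}\label{lem:der}
Let $A\in\cD$ be quasi-free.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a natural fibre sequence $\gr^1A\to\ell A\to\ell\cO=\dL$.
\item If $N$ is a complete filtered $\cO$-module with $F^0N\simeq F^1N\simeq0$, then $\Map_{\cD}(A,\cO\oplus N)$ is contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\[\gr\cot A\simeq\cot(\LSym_{\cO}[\gr^1A]_1)\simeq[\dL]_0\oplus[\gr^1A]_1.\]
This gives (1). It also shows that the completion of $\cot A$ is an extension of $(\dL)_0$ by $(\gr^1A)_1$. By \eqref{eq:filmaps}, the mapping spectra from these two modules to $N$ vanish. As $N$ is complete, $\Map_{\cD}(A,\cO\oplus N)\simeq\Map(\cot A,N)$ is contractible.
\end{proof}

\subsection{The adic filtration of a square-zero extension}

Let $\adic$ be the left adjoint of the functor $A\mapsto(F^0A\to\gr^0A)$ from filtered algebras to arrows of algebras. It is defined in the same way for algebras with an additional grading. In this subsection, \emph{weight} always refers to that additional grading.

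\begin{lemma}\label{lem:adic}
Let $G=\adic(S\to B)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The unit identifies $S\to B$ with $F^0G\to\gr^0G$, and the $B$-algebra $\gr G$ is freely generated by $\gr^1G$. The same holds for graded arrows, and $\adic$ commutes with forgetting weights.
\item If $S$ is graded and $S\to B$ is the projection onto weight $0$, then the weight $w$ part of $G$ satisfies $F^{w+1}G_w\simeq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the conclusions are stable under geometric realizations. By the bar resolution, we may therefore assume that the arrow is $\LSym_R(f)$ for a map of modules $f:V\to W$. In case (2) we may take $f$ to be the projection $V\to V_0$, since $\LSym_R$ preserves arrows of this form.

Composing left adjoints gives
\[G\simeq\LSym_R(\cdots\to0\to\fib(f)\to V).\]
This formula commutes with forgetting weights. It shows that $F^0G\simeq\LSym_RV$ and $\gr G\simeq\LSym_R([W]_0\oplus[\fib(f)]_1)$, which proves (1). In case (2) it reads
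\[G\simeq\LSym_R(V_0)\otimes_R\bigoplus_k(\LSym_R^kV_{>0})_k,\]
and only the summands with $k\le w$ contribute to weight $w$.
\end{proof}

\begin{construction}\label{c:pi}
For $S\in\cK$, let $\Pi(S)\in\cD$ be the completion of $\adic(S\to\cO)$. This is the Hodge-completed infinitesimal cohomology of $\cO$ over $S$ in the sense of \cite{Ant}. For complete $A\in\cD$ we have
\[\Map_{\cD}(\Pi(S),A)\simeq\Map_{/\cO}(S,F^0A).\]
Taking $A=\cO\oplus(M)_1$ and using \eqref{eq:ell}, we obtain a natural equivalence $\ell\Pi(S)\simeq\cot S$.

The algebra $\Pi(S)$ is quasi-free by Lemma \ref{lem:adic}, so $\gr^1\Pi(S)\simeq\fib(\cot S\to\dL)$ by Lemma \ref{lem:der}. Since $S\to\cO$ has a section, this fibre is a summand of $\cot S$ and lies in $\cM$. We have thus defined a functor $\Pi:\cK\to\folalg{X}$.
\end{construction}

The next proposition is the main step of the proof.

\begin{prop}\label{prop:key}
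Let $S=\cO\oplus M$ with $M\in\cM$, and let $q:\Pi(S)\to\cO\oplus(M)_1$ be adjoint to the identity of $S$. For every quasi-free $A\in\cD$, the map $q$ induces an equivalence
\[\Map_{\cD}(A,\Pi(S))\xrightarrow{\ \simeq\ }\Map_{\cD}(A,\cO\oplus(M)_1).\]
\end{prop}
\begin{proof}
Give $M$ weight $1$ and form the graded filtered algebra $G=\adic(S\to\cO)$. By Lemma \ref{lem:adic}, we have $F^0G\simeq S$, $\gr^0G\simeq\cO$ and $F^{w+1}G_w\simeq0$. Hence every $G_w$ is complete, and
\begin{equation}\label{eq:weights}
G_0\simeq\cO,\qquad G_1\simeq(M)_1,\qquad F^0G_w\simeq F^1G_w\simeq0\quad\text{for }w\ge2.
\end{equation}
After forgetting weights, the truncations $G_{\le w}$ form a tower of complete objects of $\cD$ under $\Pi(S)$. The map to $G_{\le1}\simeq\cO\oplus(M)_1$ is $q$.

\textbf{The tower converges to $\Pi(S)$.} Both $\Pi(S)$ and $\lim_wG_{\le w}$ are complete. On $\gr^n$, the map between them is
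\[\bigoplus_w\gr^nG_w\longrightarrow\prod_w\gr^nG_w.\]
The source is $\LSym^n_{\cO}\gr^1\Pi(S)$, which lies in $\cM$ by Lemma \ref{lem:finite}. Over each $U\in\cU$, its truncation $\tau_{\le k}$ is therefore compact among $k$-truncated modules. So only finitely many summands have homotopy in degrees $\le k$, and the sum agrees with the product.

\textbf{Maps from $A$ lift uniquely along the tower.} For $w\ge2$, consider the square of graded filtered algebras
\[\begin{tikzcd}
G_{\le w}\arrow[r]\arrow[d] & G_{\le w-1}\arrow[d]\\
\cO\arrow[r] & Q
\end{tikzcd}
\qquad\text{where }Q:=(\cO\otimes_{G_{\le w}}G_{\le w-1})_{\le w}.\]
The map on horizontal fibres is $G_w\to(\cO\otimes_{G_{\le w}}G_w)_{\le w}$. It is an equivalence, because $G_w$ has weight $w$ and the fibre of $G_{\le w}\to\cO$ has positive weights. So the square is cartesian, and $Q$ is concentrated in weights $0$ and $w$, with $Q_w\simeq G_w[1]$. By Recollection \ref{rec:dalg}(4), $Q$ is the trivial square-zero extension $\cO\oplus G_w[1]$.

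Now forget weights and apply $\Map_{\cD}(A,-)$. Both lower corners become contractible: $\cO$ is final, and Lemma \ref{lem:der}(2) applies to $Q$ by \eqref{eq:weights}. Hence $\Map_{\cD}(A,G_{\le w})\to\Map_{\cD}(A,G_{\le w-1})$ is an equivalence for all $w\ge2$. Passing to the limit over $w$ finishes the proof.
\end{proof}

\subsection{The Chevalley--Eilenberg equivalence}

\begin{prop}\label{prop:fol}
The functors $i=\Pi$ and $\ell$ define a cotangent structure on $\folalg{X}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:der}(1), $\ell$ takes values in $\APerf(X)$. Construction \ref{c:pi} gives $\ell\circ\Pi\simeq\cot$.

(a) If $\ell(f)$ is an equivalence, then so is $\gr^1f$ by Lemma \ref{lem:der}(1). Then $\gr f$ is an equivalence by quasi-freeness, and $f$ is one by completeness.

(b) Under \eqref{eq:ell}, the map $q$ corresponds to $\epsilon_M$. So this condition is Proposition \ref{prop:key}.

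(c) Let $C$ be an absolute limit of $(\cot S_j)$. Put $E_j=\gr^1\Pi(S_j)\simeq\fib(\cot S_j\to\dL)$. Then $E=\fib(C\to\dL)$ is an absolute limit of $(E_j)$. Let $A=\lim_j\Pi(S_j)$, formed in filtered algebras over $\cO$. Since the index category is weakly contractible, this limit is computed on underlying filtered modules. Thus $A$ is complete, and Lemma \ref{lem:absolute}(2) gives
\[\gr^nA\simeq\lim_j\LSym^n_{\cO}E_j\xleftarrow{\ \simeq\ }\LSym^n_{\cO}E\qquad(n\ge0).\]
These are the components of the algebra map $\LSym_{\cO}[E]_1\to\gr A$. So $A$ lies in $\folalg{X}$, with $\gr^1A\simeq E$. By Lemma \ref{lem:der}(1), the map $\ell A\to C$ is an equivalence on fibres over $\dL$, and hence an equivalence.
\end{proof}

\begin{theorem}\label{thm:ce}
There is an equivalence
\[\tc:\dapLie{X}\xrightarrow{\ \simeq\ }(\folalg{X})^{op},\qquad
\tc(\fg)=\lim_{S\in\cK,\ \fD(S)\to\fg}\Pi(S),\]
and $\gr\tc(\fg)\simeq\LSym_{\cO}[\fg^\vee]_1$.
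\end{theorem}
\begin{proof}
By Propositions \ref{prop:lie} and \ref{prop:fol}, Theorem \ref{thm:recognition} identifies both sides with $\cP$ and gives the formula for $\tc$. On both sides, $\ell$ corresponds to the functor $P\mapsto\lim_{(S,x)}\cot S$. Apply it to the map $\fD(\cO)\to\fg$ out of the initial object and take fibres. This gives
\[\gr^1\tc(\fg)\simeq\fib\big(\fib(\fg)^\vee\to\dL\big)\simeq\fg^\vee.\qedhere\]
\end{proof}

For $\cU=\{\Spec B\}$, this is Main Theorem \ref{main:affine}.

\begin{remark}
Our functor agrees with the Hodge-filtered Chevalley--Eilenberg functor of \cite[\S4.2]{Fu}, although we do not use this. The latter takes sifted colimits to limits and $\fD(S)$ to $\Pi(S)$, and \S\ref{sec:recognition} writes each $\fg\in\dapLie{B}$ functorially as a sifted colimit of the $\fD(S)$ mapping to it.
\end{remark}

\section{From algebras to infinitesimal derived foliations}\label{sec:stacks}

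It remains to realize foliation-like algebras as stacks. In this section gradings and filtrations are indexed by $\mathbb Z$; the $\mathbb N$-filtered objects are those with $\gr^n\simeq0$ for $n<0$. Stacks are \'etale hypersheaves \cite{HAG2}. As in \cite{TV}, test rings are small, while stacks and their algebras of functions may belong to a larger universe.

\subsection{Infinitesimal derived foliations}

A \emph{graded stack} is a stack with a $\Gm$-action. Affine graded derived schemes correspond to connective graded algebras \cite{Hek}, and every graded stack is a colimit of affine ones. By flat descent, this correspondence extends to the usual adjunction between graded functions and non-connective spectra,
\[\Ggr:\Gm\text{-}\dSt\rightleftarrows\{\text{graded $R$-algebras}\}^{op}:\Spec,\]
with $\Ggr\Spec S\simeq S$ for connective $S$. For a module $E$ over a simplicial commutative $R$-algebra $B$, the \emph{linear stack} $\dV(E)=\Spec\LSym_B[E]_1$ sends a connective $B$-algebra $S$ to $\Map_B(E,S)$. This construction commutes with base change, so it defines $\dV(E)\to X$ for quasi-coherent $E$.

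Give the coordinate $t$ of $\mathbb G_a$ weight $-1$, and let $R^\bullet$ be the \v{C}ech conerve of $R[t]\to R$, $t\mapsto0$. Then $\Spec R^\bullet$ is the bar construction of the graded group $\OGa$. Put $\cH=\Gm\ltimes\OGa$. An $\cH$-stack is thus a simplicial graded stack $Y_\bullet$ with a cartesian map to $\Spec R^\bullet$, and its underlying graded stack is $Y_0$. The forgetful functor to graded stacks has the right adjoint $\cL=\underline{\Map}(\OGa,-)$.

\begin{df}[{\cite[\S2]{TV}, \cite[\S5.1]{Fu}}]
Let $\Gm$ act trivially on $X$. An \emph{almost perfect infinitesimal derived foliation} on $X$ is an $\cH$-stack $\sF$ with a map of graded stacks $\sF\to X$ that is equivalent to $\dV(E)\to X$ for some $E\in\APerf(X)$. These form a full subcategory $\Fol(X/R)$ of the $\cH$-stacks over $\cL X$.
\end{df}

\begin{prop}\label{prop:adjunction}
There is an adjunction
\[\Gfil:\cH\text{-}\dSt\rightleftarrows\{\text{complete filtered $R$-algebras}\}^{op}:\Spec.\]
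The conservative functors $Y_\bullet\mapsto Y_0$ and $\gr$ carry it, with its unit and counit, to $\Ggr\dashv\Spec$.
\end{prop}
\begin{proof}
Apply $\Ggr\dashv\Spec$ levelwise to simplicial graded stacks over $\Spec R^\bullet$ and to cosimplicial graded algebras under $R^\bullet$. We first show that this restricts to an adjunction between cartesian and cocartesian objects. For $\Spec$ this holds because it takes pushouts to pullbacks. For $\Ggr$ it suffices to consider a coface $R^k\to R^{k+1}$, which is a base change of $R[t]\to R$. Then $R^{k+1}$ is perfect over $R^k$, so both sides of
\[R^{k+1}\otimes_{R^k}\Ggr(Y)\longrightarrow\Ggr(Y\times_{\Spec R^k}\Spec R^{k+1})\]
take colimits in $Y$ to limits. The map is an equivalence for affine $Y$, and hence for all $Y$.

Next we identify cocartesian $R^\bullet$-algebras with complete filtered algebras. The Rees construction identifies filtered modules with graded $R[t]$-modules, and $\gr$ with $R\otimes_{R[t]}-$ \cite[\S3.2]{Rak}. It is induced by the adjunction whose left adjoint takes split filtrations. That adjunction lifts to algebras by Recollection \ref{rec:dalg}(1), so filtered algebras are graded $R[t]$-algebras.

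The functor $A\mapsto R^\bullet\otimes_{R[t]}A$ to cocartesian algebras has the right adjoint $\Tot$. This right adjoint takes complete values, since $t$ acts by zero on each term. As $R$ is perfect over $R[t]$, for cocartesian $A^\bullet$ we have
\[R\otimes_{R[t]}\Tot A^\bullet\simeq\Tot(R\otimes_{R[t]}A^\bullet)\simeq\Tot A^{\bullet+1}\simeq A^0,\]
so the counit is an equivalence. The left adjoint is $\gr$ in cosimplicial degree $0$, so it is conservative on complete algebras. It therefore restricts to the required equivalence.
\end{proof}

\subsection{Realization}

\begin{lemma}\label{lem:linear}
If the $B$-module $E$ is bounded below, then $\LSym_B[E]_1\to\Ggr\dV(E)$ is an equivalence.
\end{lemma}
\begin{proof}
For connective $E$ the stack $\dV(E)$ is affine, and there is nothing to prove. In general, let $J$ be the category of maps $E\to M_j$ to small connective $B$-modules. It has finite products, and it is small in the larger universe. Writing $\Map_B(E,-)$ as a colimit of corepresentable functors on connective modules, we get
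\[\colim_{j\in J^{op}}\Map_B(M_j,N)\simeq\Map_B(E,N)\qquad\text{for connective }N.\]
Letting $N$ run through the connective $B$-algebras shows that $\dV(E)\simeq\colim_j\dV(M_j)$. By Lemma \ref{lem:absolute}(1), the same formula shows that $(E\to M_j)$ is an absolute limit in the category of small bounded below modules. Lemma \ref{lem:absolute}(2), applied in each weight, now gives
\[\LSym_B[E]_1\simeq\lim_j\LSym_B[M_j]_1\simeq\lim_j\Ggr\dV(M_j)\simeq\Ggr\dV(E).\qedhere\]
\end{proof}

\begin{theorem}[\textbf{Main theorem}]\label{thm:main}
Let $R$ be coherent, and let $X$ be a locally coherent qcqs derived $R$-scheme with $\dL_{X/R}$ almost perfect. There are equivalences
\[\dapLie{X}\xrightarrow{\ \tc\ }(\folalg{X})^{op}\xrightarrow{\ \Spec\ }\Fol(X/R).\]
The foliation attached to $\fg$ has underlying graded stack $\dV(\fg^\vee)$.
\end{theorem}
\begin{proof}
The first equivalence is Theorem \ref{thm:ce}, with $\cU$ the poset of all affine opens. We construct the second.

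The group $\OGa$ has the same classical truncation as $\Spec R$, so $\cL U\simeq\cL X\times_XU$ for every open $U\subset X$. Since $X\simeq\colim_{U\in\cU}U$, it follows that $\cL X\simeq\colim_{U\in\cU}\cL U$. By descent \cite[Theorem 6.1.3.9]{HTT}, an $\cH$-stack over $\cL X$ is the same as a diagram of $\cH$-stacks $(\sF_U)_{U\in\cU}$, with natural maps of graded stacks $\sF_U\to U$, such that
\begin{equation}\label{eq:glue}
\sF_V\simeq\sF_U\times_UV\qquad\text{for }V\subset U.
\end{equation}

Apply Proposition \ref{prop:adjunction} objectwise. We obtain a contravariant adjunction between all diagrams $(\sF_U\to U)$, without condition \eqref{eq:glue}, and presheaves $A$ of complete filtered algebras with a map of graded algebras $\cO\to\gr A$. The categories $\Fol(X/R)$ and $\folalg{X}$ are full subcategories of the two sides.

Let $A\in\folalg{X}$ and $E=\gr^1A$. The graded stack underlying $\Spec A(U)$ is $\dV(E(U))$, naturally in $U$. Since $E$ is quasi-coherent, \eqref{eq:glue} holds, and we obtain a foliation with underlying graded stack $\dV(E)$. Conversely, let $\sF$ be a foliation with underlying graded stack $\dV(E)$. Lemma \ref{lem:linear} gives
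\[\gr\Gfil(\sF_U)\simeq\LSym_{\cO(U)}[E(U)]_1\]
naturally in $U$, so $U\mapsto\Gfil(\sF_U)$ lies in $\folalg{X}$.

The adjunction therefore restricts to the two subcategories. There, its unit and counit are equivalences on underlying graded objects by Lemma \ref{lem:linear} and the triangle identities. Hence they are equivalences.
\end{proof}

\end{document}
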